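# A short proof of the AKSZ comparison theorem for general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canepa, Cattaneo and Schiavina showed that the AKSZ construction, applied to the BFV theory of Palatini–Cartan gravity, yields the standard BV theory restricted by two structural constraints. Their proof verifies a change of variables term by term. We give a short proof in every dimension $N\ge3$, which derives the change of variables by expanding the superfields around the zero of the normal ghost superfield. We also show that the second constraint is the BV variation of the first. The same expansion proves the companion theorem for Einstein–Hilbert gravity.

## 1. Introduction

The one-dimensional AKSZ construction [9, 10] turns a BFV theory on $\Sigma$ into a BV theory on $I\times\Sigma$. Canepa, Cattaneo and Schiavina [1] identified the result for general relativity.

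- For Palatini–Cartan (PC) gravity, it is strongly BV equivalent to a restriction of the standard BV theory.
- For Einstein–Hilbert (EH) gravity, it is strongly BV equivalent to the standard BV theory after the momentum is integrated out.

To my knowledge, the proofs in [1] are the only ones available. The PC proof writes down a map with fourteen components, expands the pulled-back action into more than a hundred terms, and leaves the final cancellations to the reader. Canepa and Cattaneo [4] quote the result and show that the restricted theory is a BV pushforward of the standard one. This scheme is extended to supergravity in [5]. Grigoriev and Kotov [6] construct a BV theory for PC gravity from superfields, but remark that an explicit comparison with the standard BV action is difficult.

**What is new.** We prove both theorems without these expansions.

1. The superfield of the normal ghost factors as $\lambda+\mu\,dt=\mu\vartheta$, where $\vartheta=dt+\lambda/\mu$. Expanding every superfield in $\vartheta$ instead of $dt$ produces the comparison map and its inverse.
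2. The PC AKSZ action has the form $\int BF_A+Yd_AE$. One count of form degrees then compares both the symplectic forms and the actions.
3. The structural constraints take the form $\chi=Q\chi=0$, so they are $Q$-invariant.

The third point also completes the argument of [1]. There, a direct proof of invariance is called "lengthy and involved" and is omitted. Invariance is instead inferred from the preservation of the symplectic form and the action. That alone does not suffice, because a Hamiltonian vector field need not be tangent to a symplectic submanifold.

Conjugation by $\exp\iota_\xi$ is a classical device in gravitational BRST theory [8], and it is used for $N=3$ in [7]. Lemma 3 is essentially in [2], and we reprove it. Apart from definitions, we use only the linear Lefschetz theorem and the fact that the standard BV differential squares to zero [3]. No result of [1] is used.

## 2. Definitions and statement

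**Conventions.** Let $\Sigma$ be closed and oriented, of dimension $N-1\ge2$. Let $M=I\times\Sigma$, with coordinates $x^i=(t,x^a)$. Let $\mathcal V$ be an oriented Minkowski bundle of rank $N$ on $\Sigma$, and let $\epsilon$ be a fixed nowhere vanishing section. Both are pulled back to $M$. We identify $\wedge^2\mathcal V$ with $\mathfrak{so}(\mathcal V)$, write $[\cdot,\cdot]$ for its action, and trivialise $\wedge^N\mathcal V$.

We write $\Omega^{r,j}$ for the $r$-forms along $\Sigma$ with values in $\wedge^j\mathcal V$. The restriction $a|_\Sigma$ sets $dt=0$. Integrals select the top form degree.

All signs follow total parity: $dx^i$, sections of $\mathcal V$, ghosts and the field-space differential $\delta$ are odd. Thus a coframe is even. So is $\iota_\xi=\xi^i\iota_i$ for a ghost vector field $\xi$, where $\iota_i=\partial/\partial(dx^i)$. For a one-form $\alpha$ and an odd vector field $s$ on field space, $\alpha(s)$ is obtained by replacing $\delta$ with $s$. Terms with a factor $N-3$ are absent when $N=3$.

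For fields $e,\omega$ and ghosts $c,\xi$, on $\Sigma$ or on $M$, put $L^\omega_\xi=\iota_\xi d_\omega-d_\omega\iota_\xi$ and
$$
\begin{gathered}
\rho=[c,\cdot]-L_\xi^\omega,\qquad se=\rho e,\qquad s\omega=d_\omega c-\iota_\xi F_\omega,\\
sc=\tfrac12[c,c]-\tfrac12\iota_\xi^2F_\omega,\qquad s\xi=-\tfrac12[\xi,\xi].
\end{gathered}\tag{1}
$$

**The standard BV theory** [3]. The space $\mathcal F_{PC}$ consists of a coframe $\mathbf e$, a connection $\boldsymbol\omega$, ghosts $\mathbf c,\boldsymbol\xi$ on $M$, and their antifields. With $\mathbf b=\mathbf e^{N-2}/(N-2)$,
$$
\alpha_{PC}=\int_M\mathbf e^\dagger\delta\mathbf e+\boldsymbol\omega^\dagger\delta\boldsymbol\omega+\mathbf c^\dagger\delta\mathbf c-\boldsymbol\xi^\dagger_i\delta\boldsymbol\xi^i,\qquad
S_{PC}=\int_M\mathbf bF_{\boldsymbol\omega}+\alpha_{PC}(s).\tag{2}
$$
The symplectic form is $\varpi_{PC}=\delta\alpha_{PC}$. The vector field $Q$ is defined by $\iota_Q\varpi_{PC}=\delta S_{PC}$ up to boundary terms, and $Q^2=0$. We write $\boldsymbol\rho$ for the operator $\rho$ built from the bulk fields.

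**The BFV theory** [1, 2]. The fields on $\Sigma$ are:

- a connection $\omega$ and an *admissible* $e\in\Omega^{1,1}$, meaning that $e$ induces a nondegenerate metric of a fixed signature and that the $e_a=\iota_ae$ together with $\epsilon$ form a frame;
- ghosts $c\in\Omega^{0,2}$, $\xi\in\mathfrak X(\Sigma)$ and $\lambda\in C^\infty(\Sigma)$;
- momenta $k\in\Omega^{N-1,N-2}$ and $y\in\Omega^{N-1,N-1}$ of ghost number $-1$.

The symplectic form is $\delta\alpha^\partial$ and the action is $S^\partial$, where
$$
\begin{aligned}
\alpha^\partial=\int_\Sigma{}&\Big(\tfrac{e^{N-2}}{N-2}+\iota_\xi k\Big)\delta\omega+k\,\delta c+y\big(\delta(\epsilon\lambda)+\iota_{\delta\xi}e\big),\\
S^\partial=\int_\Sigma{}&c\,e^{N-3}d_\omega e+(\iota_\xi e+\epsilon\lambda)e^{N-3}F_\omega\\
&+k\big(\tfrac12[c,c]-\iota_\xi d_\omega c+\tfrac12\iota_\xi^2F_\omega\big)+y\big(\rho(\epsilon\lambda)-\tfrac12\iota_{[\xi,\xi]}e\big).
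\end{aligned}\tag{3}
$$
Let $\zeta$ be the vector field along $\Sigma$ with $\iota_\zeta e\equiv\rho\epsilon$ modulo $\epsilon$. The fields obey the structural constraint
$$
(N-3)\,\epsilon\,e^{N-4}d_\omega e+\iota_\zeta k\in e^{N-3}\Omega^{1,1}.\tag{4}
$$

**The AKSZ theory.** Replace $e,\omega,c,\xi,\lambda,k,y$ by superfields $\mathfrak e,\mathfrak w,\mathfrak c,\mathfrak x,\mathfrak l,\mathfrak k,\mathfrak y$ that depend on $(t,dt)$ and satisfy (4). Substituting them in the integrands of (3) and integrating over $M$ gives $\hat\alpha$ and $\hat S$. With $d_I=dt\,\partial_t$, set
$$
\varpi_{AKSZ}=\delta\hat\alpha,\qquad S_{AKSZ}=\hat\alpha(d_I)+\hat S,
$$
and let $Q_{AKSZ}$ be the Hamiltonian vector field. Write $\mathfrak l=\lambda+\mu\,dt$. The nondegenerate AKSZ theory lives on the open set $\mathcal F_\star$ where $\mu$ vanishes nowhere.

**The restricted theory.** Let $\mathcal U\subset\mathcal F_{PC}$ be the open set where $e=\mathbf e|_\Sigma$ is admissible for every $t$. For a vector field $z$ along $\Sigma$, put $\nu=\partial_t-z$, and let $h$ be the substitution $dx^a\mapsto dx^a+z^adt$ on forms along $\Sigma$. Then $\iota_\nu h=0$, and every form on $M$ splits as
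$$
a=h(a|_\Sigma)+dt\,(\iota_\nu a)|_\Sigma.\tag{5}
$$
On $\mathcal U$ there are unique $z$ and nowhere vanishing $\mu$ with $\mathbf e=he+\epsilon\mu\,dt$. In particular $\iota_\nu\mathbf e=-\mu\epsilon$. Put
$$
\boldsymbol\xi=\xi+\tau\partial_t,\qquad \omega=\boldsymbol\omega|_\Sigma,\qquad p=\boldsymbol\omega^\dagger-\iota_{\boldsymbol\xi}\mathbf c^\dagger,\qquad k=p|_\Sigma,
$$
and define $\zeta$ by $\iota_\zeta e\equiv\boldsymbol\rho\epsilon$ modulo $\epsilon$. The restricted space $\mathcal F_{res}\subset\mathcal U$ is defined by two conditions on forms along $\Sigma$:
$$
(\iota_\nu p)|_\Sigma=e^{N-3}f\quad\text{for some }f\in\Omega^{1,1},\tag{R1}
$$
$$
C:=(N-3)\,\epsilon\,e^{N-4}(d_\omega e+d\tau\,f)+\iota_\zeta k\in e^{N-3}\Omega^{1,1}.\tag{R2}
$$
The form $f$ is unique by Lemma 3.

**Theorem 1** ([1]). *For every $N\ge3$ there is a diffeomorphism $\varphi:\mathcal F_\star\to\mathcal F_{res}$ such that:*

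1. $\varphi^*\varpi_{PC}=\varpi_{AKSZ}$;
2. $\varphi^*S_{PC}=S_{AKSZ}$ *up to a boundary term;*
3. $Q$ *is tangent to $\mathcal F_{res}$ and corresponds to $Q_{AKSZ}$ under $\varphi$.*

*Thus $\mathcal F_{res}$ is a BV theory, and $\varphi$ is a strong BV equivalence onto it and a BV inclusion into $\mathcal F_{PC}$.*

The boundary term is dropped in [1]. We compute it in (11).

*Dictionary with [1].*

- The BFV data are those of [1], with $k=c^\dagger$ and $y=y^\dagger$. Their primitive has $c\,\delta k$ in place of $k\,\delta c$, which changes $S_{AKSZ}$ by a boundary term.
- The action (2) has the signs of their Appendix A, where their computation is done.
- Our $\iota_\zeta k$ is their $(L^\omega_\xi\epsilon_n-[c,\epsilon_n])^{(a)}c^\dagger_a$, with odd components written to the right of the frame vectors.
- Our $dt\,(\iota_\nu p)|_\Sigma$ is their $\mathfrak W^\dagger$. In (R2) we keep the factor $N-3$ from (4), which they suppress, and $[c,\epsilon]$ has the sign used in their proof.

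## 3. Two lemmas

Let $T_\xi=\exp\iota_\xi$. This is the algebra automorphism $dx^i\mapsto dx^i+\xi^i$. It does not change top-degree components, so it does not change integrals.

**Lemma 2.** *With $T=T_\xi$,*
$$
T^{-1}\delta\,T=\delta+\iota_{\delta\xi},\qquad
T^{-1}d_{\omega+c}\,T=d_\omega+\rho+\iota_{s\xi},\qquad
T^{-1}F_{\omega+c}=F_\omega+T^{-1}s(\omega+c).
$$

*Proof.* Expand $T^{-1}DT=D+[D,\iota_\xi]+\frac12[[D,\iota_\xi],\iota_\xi]+\cdots$. We have
$$
[\delta,\iota_\xi]=\iota_{\delta\xi},\qquad [d_{\omega+c},\iota_\xi]=-L^\omega_\xi,\qquad [L^\omega_\xi,\iota_\xi]=\iota_{[\xi,\xi]},
$$
and contractions commute with $\iota_\xi$. This gives the first two identities. Since $F_{\omega+c}=F_\omega+d_\omega c+\frac12[c,c]$, both sides of the third equal
$$
F_\omega+(d_\omega c-\iota_\xi F_\omega)+\big(\tfrac12[c,c]-\iota_\xi d_\omega c+\tfrac12\iota_\xi^2F_\omega\big).\qquad\square
$$

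The linear Lefschetz theorem [11, Prop. 1.2.30] states the following. In the exterior algebra on $a_1,b_1,\dots,a_m,b_m$, multiplication by $(\sum a_ib_i)^{m-j}$ is injective in degree $j\le m$.

**Lemma 3.** *If $e$ is admissible, the pointwise linear map*
$$
(u,q)\longmapsto\big(e^{N-3}u,\ (N-3)\,\epsilon\,e^{N-4}[u,e]+e^{N-3}q\big)
$$
*is an isomorphism $\Omega^{1,2}\oplus\Omega^{1,1}\to\Omega^{N-2,N-1}\oplus\Omega^{N-2,N-2}$.*

*Proof.* The ranks agree, so it suffices to prove injectivity. Suppose $(u,q)$ maps to zero.

Up to a constant, $[u,e]=\kappa u$, where the derivation $\kappa$ is $dx^a$ times metric contraction with $e_a$. Symmetry of the metric gives $\kappa e=0$. Hence $e^{N-3}\kappa u=\kappa(e^{N-3}u)=0$, and therefore
$$
(e+\epsilon\,dt)^{N-3}\big([u,e]-dt\,q\big)=0 .
$$
The Lefschetz theorem with $(m,j)=(N,3)$ gives $q=0$ and $[u,e]=0$.

The tensor $\langle[u_a,e_b],e_c\rangle$ is then symmetric in $a,b$ and skew in $b,c$, so it vanishes. Since the induced metric is nondegenerate, $u=nK$, where $n$ is a normal to the image of $e$ and $K$ is a one-form with values in that image. Now $e^{N-3}K=0$, and the Lefschetz theorem with $(m,j)=(N-1,2)$ gives $K=0$. $\square$

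## 4. Proof of Theorem 1

### Step 1. The AKSZ theory in BF form

On $\Sigma$, put
$$
A=\omega+c,\qquad E=T_\xi(e+\epsilon\lambda),\qquad B=\frac{E^{N-2}}{N-2}+T_\xi k,\qquad Y=T_\xi y.\tag{6}
$$
Then (3) reads
$$
\alpha^\partial=\int_\Sigma B\,\delta A+Y\delta E,\qquad S^\partial=\int_\Sigma BF_A+Yd_AE .
$$
Indeed,
$$
\frac{E^{N-2}}{N-2}=\frac{e^{N-2}}{N-2}+(\iota_\xi e+\epsilon\lambda)e^{N-3}+(\text{lower form degrees}).
$$
This gives the terms without $k$ and $y$, after one integration by parts on $\Sigma$. For the other terms, apply $T_\xi^{-1}$ under the integral. Since $k$ and $y$ are top forms, they select the zero-form parts of the factors they multiply, and Lemma 2 gives the expressions in (3).

From now on $A,E,B,Y$ denote (6) evaluated on the superfields. The term $\hat\alpha(d_I)=\int Bd_IA+Yd_IE$ completes $d_\Sigma$ to the differential of $M$. Hence
$$
\hat\alpha=\int_MB\,\delta A+Y\delta E,\qquad S_{AKSZ}=\int_MBF_A+Yd_AE.\tag{7}
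$$

### Step 2. The map

Put $\tau=\lambda/\mu$ and $\vartheta=dt+\tau$. Expand the superfields in $\vartheta$:
$$
\begin{gathered}
\mathfrak l=\mu\vartheta,\qquad \mathfrak x=\xi+\vartheta z,\qquad \mathfrak e=e+\vartheta f,\qquad \mathfrak w=\omega+\vartheta u,\\
\mathfrak c=c+\vartheta(w+\iota_\xi u),\qquad \mathfrak k=k+\vartheta k_1,\qquad \mathfrak y=y+\vartheta y_1 .
\end{gathered}\tag{8}
$$
The coefficients are $t$-dependent fields on $\Sigma$. Together with $\tau$, they are coordinates on the space of superfields with $\mu$ nowhere zero.

Let $\boldsymbol\xi=\xi+\tau\partial_t$ and $T=T_{\boldsymbol\xi}$. Then $T^{-1}\vartheta=dt$ and $T^{-1}(dx^a+\mathfrak x^a)=dx^a+z^adt$. So for forms $a,a_1$ along $\Sigma$,
$$
T^{-1}T_{\mathfrak x}(a+\vartheta a_1)=ha+dt\,a_1 .
$$
Apply this to (6), and write $\Phi=dt\,f$ and $U=dt\,u$. Using $\Phi^2=0$ and $TU=\vartheta(u+\iota_\xi u)$, we get
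$$
\begin{aligned}
A&=\boldsymbol\omega+\mathbf c+TU,& T^{-1}E&=\mathbf e+\Phi,\\
T^{-1}B&=\mathbf b+p+\mathbf c^\dagger,& T^{-1}Y&=hy+dt\,y_1,
\end{aligned}\tag{9}
$$
where
$$
\begin{gathered}
\mathbf e=he+\epsilon\mu\,dt,\qquad \boldsymbol\omega=\omega+dt\,w,\qquad \mathbf c=c+\tau w,\\
p=hk+dt\,e^{N-3}f,\qquad \mathbf c^\dagger=dt\,k_1 .
\end{gathered}\tag{10a}
$$
We complete the definition of $\varphi$ by the antifields that appear in the next step:
$$
\begin{gathered}
\boldsymbol\omega^\dagger=p+\iota_{\boldsymbol\xi}\mathbf c^\dagger,\qquad \mathbf e^\dagger=hy+dt\,e^{N-3}u,\\
-\boldsymbol\xi^\dagger_i=p\,\iota_iU+(hy)\,\iota_i\Phi+dt\,y_1\,\iota_i\mathbf e .
\end{gathered}\tag{10b}
$$

### Step 3. The symplectic form and the action

Apply $T^{-1}$ to the integrands of (7). By (9), $T^{-1}B$ has form degree at least $N-2$, and $T^{-1}Y$ has form degree at least $N-1$. We therefore need the factors they multiply only up to form degree 2 and 1 respectively. To that order, Lemma 2 gives
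$$
\begin{aligned}
T^{-1}\delta A&=T^{-1}\delta(\boldsymbol\omega+\mathbf c)+\delta U+\iota_{\delta\boldsymbol\xi}U,&
T^{-1}\delta E&=\delta\mathbf e+\iota_{\delta\boldsymbol\xi}(\mathbf e+\Phi),\\
T^{-1}F_A&=T^{-1}s(\boldsymbol\omega+\mathbf c)+\boldsymbol\rho U+\iota_{s\boldsymbol\xi}U+F_{\boldsymbol\omega},&
T^{-1}d_AE&=s\mathbf e+\iota_{s\boldsymbol\xi}(\mathbf e+\Phi).
\end{aligned}
$$
Insert the first row in $\hat\alpha$ and collect the terms of degree $N$:
$$
\hat\alpha=\int_M\boldsymbol\omega^\dagger\delta\boldsymbol\omega+\mathbf c^\dagger\delta\mathbf c-\boldsymbol\xi_i^\dagger\delta\boldsymbol\xi^i+(hy)\,\delta\mathbf e+\mathbf b\,\delta U .
$$
The second row has the same shape. So $S_{AKSZ}$ is $\int\mathbf bF_{\boldsymbol\omega}$ plus this same expression, with $\delta U$ replaced by $\boldsymbol\rho U$ and every other $\delta$ replaced by $s$.

For $D=\delta$ or $D=\boldsymbol\rho$, the Leibniz rule gives
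$$
\mathbf b\,DU=D(\mathbf bU)+\mathbf e^{N-3}U\,D\mathbf e .
$$
The last term completes $hy$ to $\mathbf e^\dagger$. Moreover $\boldsymbol\rho\mathbf e=s\mathbf e$, and $\boldsymbol\rho=d\iota_{\boldsymbol\xi}$ on the scalar top form $\mathbf bU$. Hence
$$
\hat\alpha=\varphi^*\alpha_{PC}+\delta\!\int_M\mathbf bU,\qquad
S_{AKSZ}=\varphi^*S_{PC}+\int_Md\,\iota_{\boldsymbol\xi}(\mathbf bU).\tag{11}
$$
This proves assertions 1 and 2.

### Step 4. The image and the inverse

Given a point of $\mathcal U$, we solve (10) and (4) for the coordinates (8).

The fields $\mathbf e,\boldsymbol\xi,\boldsymbol\omega,\mathbf c,\mathbf c^\dagger$ correspond bijectively to $e,z,\mu,\xi,\tau,\omega,w,c,k_1$. By (5), the equation for $p$ is solvable exactly when (R1) holds, and it then determines $k$ and $f$. Likewise, giving $\mathbf e^\dagger$ is the same as giving $y$ and $e^{N-3}u$.

Now write (4) for the superfields, with right-hand side $\mathfrak e^{N-3}(q+\vartheta q_1)$. Since $d_\Sigma\vartheta=d_\Sigma\tau$, its ingredients are
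$$
\begin{aligned}
d_{\mathfrak w}\mathfrak e&=d_\omega e+d\tau\,f+\vartheta\big([u,e]-d_\omega f\big),\\
[\mathfrak c,\epsilon]-\iota_{\mathfrak x}d_{\mathfrak w}\epsilon&=[c,\epsilon]-\iota_\xi d_\omega\epsilon+\vartheta\big([w,\epsilon]-\iota_zd_\omega\epsilon\big),
\end{aligned}
$$
with all differentials along $\Sigma$. Also $[c,\epsilon]-\iota_\xi d_\omega\epsilon=\boldsymbol\rho\epsilon$, by (10a) and $\partial_t\epsilon=0$.

Thus the $\vartheta^0$ coefficient of (4) is $C=e^{N-3}q$. This is (R2), and it determines $q$. The $\vartheta^1$ coefficient has the form
$$
(N-3)\,\epsilon\,e^{N-4}[u,e]+e^{N-3}q_1=\text{an expression in fields already determined}.
$$
Since $e^{N-3}u$ is prescribed, Lemma 3 gives exactly one solution $(u,q_1)$. Finally, $\boldsymbol\xi^\dagger$ determines exactly one $y_1$, because the $\iota_i\mathbf e$ form a frame of $\mathcal V$.

So $\varphi$ is a bijection onto $\mathcal F_{res}$. Its inverse uses only derivatives and inverses of pointwise linear maps, and is therefore smooth.

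### Step 5. The differential

We first show that
$$
Q\mathbf e=\boldsymbol\rho\mathbf e,\qquad Qp=\boldsymbol\rho p+\mathbf e^{N-3}d_{\boldsymbol\omega}\mathbf e.\tag{12}
$$
The first formula is immediate from (2). For the second, choose a local frame of $\mathcal V$ and put $c'=\mathbf c-\iota_{\boldsymbol\xi}\boldsymbol\omega$. Then
$$
\boldsymbol\omega^\dagger\delta\boldsymbol\omega+\mathbf c^\dagger\delta\mathbf c=p\,\delta\boldsymbol\omega+\mathbf c^\dagger\delta c'+\mathbf c^\dagger\iota_{\delta\boldsymbol\xi}\boldsymbol\omega .
$$
A shift of $\boldsymbol\xi^\dagger$ absorbs the last term, so $p$ is conjugate to $\boldsymbol\omega$. In these coordinates (1) takes the familiar form
$$
\boldsymbol\rho=[c',\cdot]-L_{\boldsymbol\xi},\qquad s\boldsymbol\omega=dc'+\boldsymbol\rho\boldsymbol\omega,\qquad sc'=\tfrac12[c',c']-L_{\boldsymbol\xi}c' .
$$
Hence $\boldsymbol\omega$ enters $S_{PC}$ only through $\int\mathbf bF_{\boldsymbol\omega}+p\,\boldsymbol\rho\boldsymbol\omega$. Its variation in $\boldsymbol\omega$ is $\int(d_{\boldsymbol\omega}\mathbf b+\boldsymbol\rho p)\,\delta\boldsymbol\omega$, which proves (12).

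By Lemma 3, multiplication by $e^{N-3}$ on $\Omega^{1,1}$ has a left inverse depending smoothly and pointwise on $e$. Applying it to $(\iota_\nu p)|_\Sigma$ defines $f$ on all of $\mathcal U$. Let $P$ be the associated projector with kernel $e^{N-3}\Omega^{1,1}$, and put
$$
Z=\iota_\nu p-\mathbf e^{N-3}hf,\qquad \chi=Z|_\Sigma .
$$
Then $\chi=P\chi$, and (R1) says that $\chi=0$.

**Claim.** *Where $\chi=0$, we have $Q\chi=\mu\,PC$.*

*Proof.* Consider the odd derivation $\Delta=Q-\boldsymbol\rho$. By (12) and (1),
$$
\Delta\mathbf e=0,\qquad \Delta p=\mathbf e^{N-3}d_{\boldsymbol\omega}\mathbf e,\qquad \Delta\epsilon=-\boldsymbol\rho\epsilon,\qquad \Delta\,dt=-d\tau .
$$
Where $\chi=0$, the form $dt\,Z=dt\,\chi$ vanishes on $M$, so $Q$ and $\Delta$ agree on it. This gives
$$
dt\,Q\chi=d\tau\,Z+dt\,\Delta Z .
$$
For the first term, $dt\,Z=0$ and $\iota_\nu\mathbf e=-\mu\epsilon$ give
$$
Z=dt\,\iota_\nu Z=dt\,(N-3)\,\mu\,\epsilon\,e^{N-4}f .
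$$
For the second term, $\Delta\iota_\nu+\iota_\nu\Delta$ is a derivation of form degree $-1$, so it is a contraction $\iota_{\nu'}$. We have $\iota_{\nu'}\mathbf e=\Delta(-\mu\epsilon)\equiv\mu\,\boldsymbol\rho\epsilon$ modulo $\epsilon$. Hence $\nu'-\mu\zeta$ is a multiple of $\nu$. Using (R1) and working modulo $e^{N-3}\Omega^{1,1}$,
$$
(\Delta Z)|_\Sigma\equiv(\iota_{\nu'}p-\iota_\nu\Delta p)|_\Sigma\equiv\mu\,\iota_\zeta k+(N-3)\,\mu\,\epsilon\,e^{N-4}d_\omega e .
$$
Adding the two terms gives $Q\chi\equiv\mu C$. Finally, $Q\chi=Q(P\chi)=P\,Q\chi$ where $\chi=0$. This proves the claim.

It follows that
$$
\mathcal F_{res}=\{\chi=0,\ Q\chi=0\}.
$$
Since $Q^2=0$, the vector field $Q$ is tangent to $\mathcal F_{res}$. By (11), its pullback under $\varphi$ is a Hamiltonian vector field for $S_{AKSZ}$. It therefore equals $Q_{AKSZ}$, because $\varpi_{AKSZ}$ is nondegenerate. $\square$

The nondegeneracy of $\varpi_{AKSZ}$ comes from that of $\delta\alpha^\partial$, which is part of the BFV data and also follows from Lemma 3. It suffices to check it where the fields of nonzero ghost number vanish. There, Lemma 3 shows that $\delta e$ and $e^{N-3}\delta\omega$ freely parametrise the variations of $(e,\omega)$ preserving (4). The form $\delta\alpha^\partial$ pairs these with each other, $\delta c$ with $\delta k$, and $\delta(\epsilon\lambda)+\iota_{\delta\xi}e$ with $\delta y$.

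For $N=3$ the constraints are empty, so $\mathcal F_{res}=\mathcal U$.

## 5. The Einstein–Hilbert case

In this section tensors are handled by components, so only ghost number, $\delta$ and $dt$ carry signs. Let $\sigma=1$ for spacelike slices and $\sigma=-1$ for timelike slices.

The BFV fields [1, 12] are an inverse metric $\gamma$ on $\Sigma$, ghosts $\xi,\lambda$, and their momenta $\Pi,\xi^*,\lambda^*$. Write $\nabla$, $\sqrt\gamma$ and $R$ for the gradient, volume density and scalar curvature of the metric. Then
$$
\begin{aligned}
\alpha^\partial&=\int_\Sigma\Pi\cdot\delta\gamma+\lambda^*\delta\lambda+\xi^*\!\cdot\delta\xi,\\
S^\partial&=\int_\Sigma\Pi\cdot L_\xi\gamma+H\lambda+\lambda^*\xi(\lambda)+\xi^*\!\cdot\big(\tfrac12[\xi,\xi]+\sigma\lambda\nabla\lambda\big),\\
H&=\frac{\sigma}{\sqrt\gamma}\Big(|\Pi|^2-\frac{(\operatorname{tr}\Pi)^2}{N-2}\Big)-\sqrt\gamma\,(R-2\Lambda).
\end{aligned}
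$$
The curvature term has the sign that matches the ADM action of [1].

The AKSZ superfields are $\gamma+\Pi^\dagger dt$, $\mathfrak l=\lambda+\eta\,dt$, $\mathfrak x=\xi+\beta\,dt$, and their momenta $\mathfrak P=\Pi+\gamma^\dagger dt$, $\mathfrak l^*$, $\mathfrak x^*$. Assume $\eta>0$, and put
$$
\nu=\partial_t+\beta,\qquad n=\nu/\eta,\qquad g^{-1}=\gamma-\sigma\,n\otimes n,\qquad \boldsymbol\xi=\xi-\lambda n.\tag{13}
$$
This identifies $(\gamma,\eta,\beta,\xi,\lambda)$ with a ghost vector field $\boldsymbol\xi$ and a metric $g$ on $M$ whose slices are nondegenerate of the given type.

The EH BV theory is the shifted cotangent bundle of this space. Its action is $S_{ADM}+\alpha_{EH}(s)$, where $\alpha_{EH}$ is the canonical one-form and now $sg=L_{\boldsymbol\xi}g$ and $s\boldsymbol\xi=\frac12[\boldsymbol\xi,\boldsymbol\xi]$. With $K=L_\nu\gamma/(2\eta)$,
$$
S_{ADM}=-\int_M\eta\sqrt\gamma\,\Big(\sigma\big(|K|^2-(\operatorname{tr}K)^2\big)+R-2\Lambda\Big)dt .
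$$

As in [1], the BV pushforward sets $\Pi^\dagger=0$ and performs the Gaussian integral over $\Pi$. The resulting action is the critical value, and the determinant goes into the measure.

**Theorem 4** ([1]). *The cotangent lift of (13) is a strong BV equivalence from the pushforward of the AKSZ theory to the EH BV theory.*

*Proof.* We first write $s$ in the variables (13). Put $\tau=\lambda/\eta$, $\vartheta=dt+\tau$, and $2a\odot b=a\otimes b+b\otimes a$. Since $\boldsymbol\xi=\xi-\tau\nu$,
$$
L_{\boldsymbol\xi}\gamma=L_\xi\gamma-\tau L_\nu\gamma+2\,n\odot\eta\nabla\tau,\qquad L_{\boldsymbol\xi}n=[\xi,n]+n(\lambda)\,n .
$$
In the equation $s\gamma-2\sigma\,n\odot sn=L_{\boldsymbol\xi}g^{-1}$, separate the part tangent to $\Sigma$ from the part divisible by $n$:
$$
s\gamma=L_\xi\gamma-\tau L_\nu\gamma,\qquad sn=[\xi,n]+n(\lambda)\,n-\sigma\eta\nabla\tau .
$$
Since $n=(\partial_t+\beta)/\eta$, the second equation says
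$$
s\eta=\xi(\eta)-\nu(\lambda),\qquad s\beta=[\xi,\nu]+\sigma(\lambda\nabla\eta-\eta\nabla\lambda).
$$
The equation $s\boldsymbol\xi=\frac12[\boldsymbol\xi,\boldsymbol\xi]$ reads
$$
s\xi-(s\lambda)\,n+\lambda\,sn=\tfrac12[\xi,\xi]-\xi(\lambda)\,n+\lambda\big([\xi,n]+n(\lambda)\,n\big).
$$
Thus $s\lambda=\xi(\lambda)$ and $s\xi=\frac12[\xi,\xi]+\sigma\lambda\nabla\lambda$. In terms of superfields, these rules are
$$
\begin{gathered}
d_I\gamma+L_{\mathfrak x}\gamma=s\gamma+\vartheta L_\nu\gamma,\qquad d_I\mathfrak l+\mathfrak x(\mathfrak l)=s\mathfrak l,\\
d_I\mathfrak x+\tfrac12[\mathfrak x,\mathfrak x]+\sigma\,\mathfrak l\nabla\mathfrak l=s\mathfrak x .
\end{gathered}\tag{14}
$$

Let $\alpha'=\int_M\mathfrak P\cdot\delta\gamma+\mathfrak l^*\delta\mathfrak l+\mathfrak x^*\!\cdot\delta\mathfrak x$. This is the canonical one-form of the fields that remain after the pushforward, and it does not contain $\Pi$. By (14) and $\mathfrak l=\eta\vartheta$,
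$$
S_{AKSZ}\big|_{\Pi^\dagger=0}=\alpha'(s)+\int_M\big(\mathfrak P\cdot L_\nu\gamma+\eta H(\gamma,\mathfrak P)\big)\vartheta .
$$
Expand $\mathfrak P=\tilde\Pi+\gamma^\dagger\vartheta$. Here $\tilde\Pi=\Pi-\gamma^\dagger\tau$ is a translate of the integration variable. Since $\vartheta^2=0$, the last integral is the classical first-order action
$$
\int_M\big(\tilde\Pi\cdot L_\nu\gamma+\eta H(\gamma,\tilde\Pi)\big)\,dt .
$$
Its unique critical point is $\tilde\Pi_{ab}=-\sigma\sqrt\gamma\,(K_{ab}-\gamma_{ab}\operatorname{tr}K)$, and the critical value is $S_{ADM}$.

The pushed-forward action is therefore $S_{ADM}+\alpha'(s)$. The cotangent lift of (13) pulls $\alpha_{EH}$ back to $\alpha'$, so it preserves both the symplectic form and the action. $\square$
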